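\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\qed}{\hfill\rule{7pt}{7pt}\par\medskip}
\newcommand{\proof}{\noindent{\bf Proof: }}
\newcommand{\ra}{\longrightarrow}
\newcommand{\ot}{\otimes}
\newcommand{\ka}{{\bf k}}
\newcommand{\pe}{{\cal P}}
\newcommand{\ve}{{\cal V}}
\newcommand{\ha}{{\cal H}}
\newcommand{\en}{{\cal U}}
\newcommand{\uu}{\mathfrak{u}}
\newcommand{\zz}{\mathfrak{z}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\ind}{\operatorname{ind}}
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}[prop]{Corollary}
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{fact}[prop]{Fact}
\title{Frobenius twist, formality and the Steinberg module}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
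\maketitle

\begin{abstract}
We give a short proof of Cha\l upnik's theorem that precomposition with the Frobenius twist factors through a full embedding of the derived category of affine strict polynomial functors. The formality behind this theorem is read off from one explicit complex of modules over a parabolic subgroup of $GL_{pn}$. Neither the universal classes nor the Collapsing Conjecture enter the proof. Both come out of it.
\end{abstract}

\section{Introduction}
Let $\pe_d$ be the category of strict polynomial functors of degree $d$ over a field $\ka$ of characteristic $p>0$. Precomposition with the Frobenius twist $I^{(1)}$ gives a functor ${\bf C}:{\cal DP}_d\ra{\cal DP}_{pd}$ between derived categories, with right adjoint
\[{\bf K}^r(F)=\RHom_{\pe_{pd}}(\Gamma^d(I^{(1)}\ot I^*),F).\]
The functor ${\bf C}$ is not full, since $\Ext^*_{\pe_p}(I^{(1)},I^{(1)})$ is the algebra $A=\ka[x]/x^p$ with $x$ of degree $2$. Cha\l upnik's theorem [C3, Th.~5.1] says that this algebra accounts for the whole defect: ${\bf C}$ is an extension of scalars from $\ka$ to $A$, followed by a full embedding ${\bf C}^{af}$. The substance of the theorem is a formality statement. One has to make the graded category $\Gamma^d\ve_A$, with Hom--spaces $\Gamma^d(\Hom(V,V')\ot A)$, act on a resolution of $\Gamma^d(I^{(1)}\ot I^*)$ strictly, and not only up to homotopy.

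The only earlier proof known to me is that of [C3]. It builds the action from a cohomology class of [C2], which in turn comes from Touz\'e's universal classes [T1]. To show that the result is a quasi--isomorphism it uses the proof of the Collapsing Conjecture in [C2]. One must also check that the chosen cochains respect composition. In the arXiv version of [C3], whose numbering I follow, this is attributed to naturality. I was not able to check that step, and nothing below depends on it.

Here we write down an action which is strict by construction. Let $P\subset GL_{pn}$ be the parabolic subgroup with $p$ diagonal blocks of size $n$, and let $\uu$ be the Lie algebra of its unipotent radical. The generic element $\tau$ of $\uu$ is a matrix over the polynomial ring $S(\uu^*)$, and $\tau^p=0$. So $x\mapsto\tau$ makes $\Gamma^d\ve_A$ act on suitable free $S(\uu^*)$--modules. What we need is a complex which carries an action of this polynomial ring and which induces up to a resolution of the trivial $GL_{pn}$--module. The Lie algebra cochains of $\uu$ with coefficients in the Steinberg module provide one. The only calculation involved is that a tournament with distinct scores is determined by its scores. Besides textbook representation theory and basic properties of $\pe_d$, we use only the {\em dimension} of certain Ext--groups, which was known before the universal classes.

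The tools have a history. The operators of Section 3 are the cohomology operators of Gulliksen [G], in the Koszul dual form of Avramov and Buchweitz [AB]. Their use with the $p$--center of $U(\uu)$, followed by induction, goes back to Arkhipov, Bezrukavnikov and Ginzburg [ABG] for quantum groups. The closest work is that of Achar and Riche [AR], who treat parabolic subgroups and Steinberg modules of Levi factors when $p$ exceeds the Coxeter number. That hypothesis fails in our situation. The choice of $P$ and the multiplicity count in Lemma 3.2 follow Bendel, Nakano, Parshall and Pillen [BNPP, Ch.~4], who worked with small quantum groups at roots of unity of small order. I was led to the Steinberg module of the whole group by Petrov's use of it in [Pe]. What I have not found elsewhere is Proposition 3.4, valid for all $p$, and its application to strict polynomial functors.

Section 2 fixes notation and settles questions of finiteness. Section 3 constructs the complex. Formality is proved in Section 4, and the main result, Theorem 5.1, in Section 5. Section 6 contains two remarks on the construction.

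\section{Affine functors and their derived category}
Let $\ve$ be the category of finite dimensional $\ka$--spaces and let $\Gamma^d(V)=(V^{\ot d})^{\Sigma_d}$. The category $\Gamma^d\ve$ has the objects of $\ve$ and Hom--spaces $\Gamma^d\Hom(V,W)$, and $\pe_d$ consists of the linear functors $\Gamma^d\ve\ra\ve$. We write $\Gamma^{d,V}=\Gamma^d\Hom(V,-)$ for the representable functors. The bifunctor $\Gamma^d(I^{(1)}\ot I^*)$ sends $(W,V)$ to $\Gamma^{d,V}(W^{(1)})$.

We abbreviate the graded category $\Gamma^d\ve_A$ to $\ha$, and denote its object $V\ot A$ simply by $V$. Thus
\begin{equation}\label{hom}
\ha(V,V')=\Gamma^d(\Hom(V,V')\ot A)=\Gamma^d\Hom(V,V'\ot A)=\Gamma^d\Hom(V\ot A^*,V'),
\end{equation}
and composition uses the product of $A$. The degree $0$ part of $\ha$ is $\Gamma^d\ve$. By (\ref{hom}), $\ha$ is projective over $\Gamma^d\ve$ in each variable.

We regard $\ha$ as a DG category with zero differential, and refer to [K] for DG modules. A graded space is {\em f+} if it is bounded below and finite dimensional in each degree. As in [C3], ${\cal DP}_d^{af}$ is obtained from the DG $\ha$--modules with f+ values by inverting quasi--isomorphisms. We define ${\cal DP}_d$ in the same way from $\Gamma^d\ve$. (Bounded complexes would not do, because ${\bf C}^{af}$ does not preserve boundedness [C3, Sect.~6].) Restriction to $\Gamma^d\ve$ is denoted by $t^*$. Its left adjoint is $z^*=\ha\ot_{\Gamma^d\ve}-$. By (\ref{hom}) and the Yoneda lemma, $z^*F(V)=F(V\ot A)$, so $z^*$ is exact.

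We shall use the following results on $\pe_d$.
\begin{fact}\mbox{}
\begin{enumerate}
\item {\rm [FS, Th.~2.10]} If $n\geq d$, the identity of any object of $\Gamma^d\ve$ is a sum of morphisms factoring through $\ka^n$.
\item {\rm [To]} The category $\pe_d$ has finite global dimension. Hence so has the category of strict polynomial bifunctors of a given bidegree.
\item {\rm [FS, Cor.~3.13]} If $N\geq d$ and $F,F'\in\pe_d$, evaluation gives an isomorphism
$\Ext^*_{\pe_d}(F,F')\simeq\Ext^*_{GL_N}(F(\ka^N),F'(\ka^N))$.
\item {\rm [C1, Th.~4.3]} For $F\in\pe_d$, the total dimension of $\Ext^*_{\pe_{pd}}((\Gamma^{d,V})^{(1)},F^{(1)})$ is $\dim F(V\ot A)$.
\end{enumerate}
\end{fact}
The last formula is stated in [C1] for the direct summands $\Gamma^{\mu}$ of $\Gamma^{d,V}$, and has a short proof in [T2, Sect.~4]. By part 1, evaluation on one large space identifies modules over $\Gamma^d\ve$ or $\ha$ with modules over a finite dimensional algebra. The next lemma therefore applies to both categories, and also to $\Gamma^{pd}\ve\ot\ha^{op}$.

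\begin{lem}
Let $R=R_0\oplus R_+$ be a finite dimensional graded algebra with $R_+$ in degrees $\geq2$. Assume that $R_0$ has finite global dimension $g$ and that $R$ is a projective right $R_0$--module. Then every DG $R$--module $M$ with f+ cohomology has a homotopically projective resolution ${\bf p}M\ra M$ which is f+ and is projective as a graded $R$--module.
\end{lem}
\proof
Suppose that $H^*(M)$ vanishes below degree $a$. Resolve each $H^i(M)$ over $R_0$ in at most $g$ steps, and assemble these resolutions along the canonical truncations of $M$. This gives an $R_0$--linear quasi--isomorphism $T_0\ra M$, where $T_0$ is an f+ complex of projectives vanishing below $a-g$. Let $M_1$ be the cone of $R\ot_{R_0}T_0\ra M$. On cohomology this map is the multiplication $R\ot_{R_0}H^*(M)\ra H^*(M)$. It is onto, and its kernel vanishes below $a+2$. Hence $H^*(M_1)$ is f+ and vanishes below $a+1$.

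Iterating, we get $M\subset M_1\subset M_2\subset\ldots$ with acyclic union $M_\infty$. Put ${\bf p}M=(M_\infty/M)[-1]$. It is filtered by the modules $R\ot_{R_0}T_j$, and $T_j$ vanishes below $a+j-g$. So it has the required properties.\qed

In particular ${\cal DP}_d^{af}$ and ${\cal DP}_d$ are full subcategories of the unbounded derived categories of all DG modules.

\section{Resolving the trivial module}
Fix $n\geq1$ and put $N=pn$, $E=\ka^N$, $G=GL_N$. Let $B$ be the group of lower triangular matrices, and $P\supset B$ the group of block lower triangular matrices with $p$ blocks of size $n$. Write $P=L\ltimes U$ with $L=(GL_n)^p$, and $\uu=\operatorname{Lie}U$. Any product of $p$ matrices from $\uu$ is zero. We grade $P$--modules by the central cocharacter $h$ of $L$ which has weight $i$ on the $i$th block of $E$. Then $\uu$ has positive $h$--degrees.

All modules are rational. For a group $H$, we denote by $H_1$ the kernel of the Frobenius endomorphism, and by $M^{(1)}$ the pull--back of a module $M$ along that endomorphism. For $H=G$ or $L$, let $D_H(\mu)$ be the simple module of highest weight $\mu$. Put $\rho=(N-1,\ldots,1,0)$. We use freely the generalities of [J, Part I], together with the following standard results.

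\begin{fact}\mbox{}
\begin{enumerate}
\item {\rm (Steinberg modules [J, II.3.18, II.10.2])} Let $H=G$ or $L$ have $r$ positive roots, and let $\mu$ take the value $p-1$ on each simple coroot of $H$. Then $D_H(\mu)=\ind_{B\cap H}^H\mu$. This module has dimension $p^r$, and is absolutely simple and injective over $H_1$.
\item {\rm (Tensor product theorem [J, II.3])} If $\Hom_{L_1}(D_L(\mu),D_L(\nu))\neq0$, then $\mu\equiv\nu$ modulo $p$.
\item {\rm (Kempf vanishing [J, II.4])} If $\mu$ is dominant for $L$, then $R^i\ind_B^P\mu=0$ for $i>0$. Also $H^i(G,\ka)=H^i(P,\ka)=0$ for $i>0$.
\item {\rm (Strong linkage [J, II.6.13])} Let $\sigma$ be a rearrangement of $\rho$. If $D_G(\mu)$ is a composition factor of some $R^i\ind_B^G(\sigma-\rho)$, then $\mu\leq0$, that is, $D_G(\mu)$ is trivial.
\end{enumerate}
\end{fact}

From now on $\sigma$ is the rearrangement of $\rho$ whose $i$th block is
\[(N-i,\ N-i-p,\ \ldots,\ p-i).\]
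Thus each block lists, in decreasing order, all members of $\{0,\ldots,N-1\}$ in one residue class modulo $p$. Put $\lambda=\sigma-\rho$. Consecutive entries within a block of $\lambda$ differ by $p-1$, so $Q_0:=D_L(\lambda)$ is a Steinberg module. We let $U$ act on it trivially. Let $\ell$ be the number of pairs $i<j$ with $\sigma_i<\sigma_j$.

\begin{lem}
There is a finite dimensional $P$--module $Q$, injective over $P_1$, such that $Q^{\uu}\simeq Q_0$. The $P$--module $\Hom_{P_1}(\Lambda^r\uu,Q)$ is $\ka$ for $r=\ell$, and zero otherwise.
\end{lem}
\proof
The module $St=D_G((p-1)\rho)$ is injective over $P_1$ and over $U_1$. It is therefore free over the restricted enveloping algebra of $\uu$, which is local of dimension $p^{\dim\uu}$. Hence $\dim St^{\uu}=\dim Q_0$. The lowest weight vector of $St$ lies in $St^U\subset St^{\uu}$. Its weight is the lowest weight of a Steinberg module of $L$, so this module is a composition factor of $St^U$. By dimensions it is all of $St^{\uu}$. It differs from $Q_0$ by a character of $P$, and we take for $Q$ the corresponding twist of $St$.

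The functor $\Hom_{P_1}(-,Q)$ is exact, and sends $D_L(\mu)$ to $\Hom_{L_1}(D_L(\mu),Q_0)$. This is $\ka$ if $\mu=\lambda$, and zero unless $\mu\equiv\lambda$ modulo $p$. So we must find the composition factors $D_L(\mu)$ of $\Lambda^*\uu$ with $\mu\equiv\lambda$.

We have $\rho=\sum_{i<j}\epsilon_i$. This is the vector of scores of the tournament on $N$ players in which $i$ beats $j$ whenever $i<j$. The matrix unit $e_{ji}\in\uu$ has weight $\epsilon_j-\epsilon_i$, and adding this weight reverses the game between $i$ and $j$. Thus distinct monomials in $\Lambda^*\uu$ give distinct tournaments, and a monomial of weight $\mu$ gives the scores $\mu+\rho$. These lie in $\{0,\ldots,N-1\}$. If $\mu$ is dominant for $L$, the scores strictly decrease in each block. If moreover $\mu\equiv\lambda$, the $n$ scores in each block lie in the same residue class as those of $\sigma$. Hence $\mu+\rho=\sigma$. Only one tournament has these scores, since the player with score $N-1$ wins every game, and so on by induction. So $D_L(\lambda)$ is the only possible factor, and it occurs at most once.

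It does occur in $\Lambda^\ell\uu$. The span of the $e_{ji}$ with $i<j$ and $\sigma_i<\sigma_j$ lies in $\uu$ and is stable under the upper triangular matrices of $L$. Its top exterior power is thus a highest weight line, of weight $\lambda$.\qed

Let $\en$ be the enveloping algebra of $\uu$, with augmentation ideal $\en_+$. The $p$th powers in $\en$ of the elements of $\uu$ are central, and span a $P$--module $\zz\simeq\uu^{(1)}$. The algebra $\en$ is free over the polynomial subalgebra $S(\zz)$. The quotient $\en/\zz\en$ is the restricted enveloping algebra, so $\zz$ kills $Q$.

Let $C$ be the graded version of the standard cochain complex of $\en$ with coefficients in $Q$. That is, $C^r$ consists of the linear maps $\en_+^{\ot r}\ra Q$ which vanish in all large $h$--degrees, and
\[(\partial c)(a_0,\ldots,a_r)=a_0c(a_1,\ldots,a_r)+\sum_{i=1}^{r}(-1)^ic(a_0,\ldots,a_{i-1}a_i,\ldots,a_r).\]
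This is a complex of rational $P$--modules. Its terms have the form $Q\ot M$, so they are injective over $P_1$. Antisymmetrization is a $P$--equivariant quasi--isomorphism from $C$ to the Chevalley--Eilenberg complex $\Hom(\Lambda^*\uu,Q)$ [CE, XIII.7].

For $z\in\zz$ define $\xi_z:C^{r+1}\ra C^r$ by
\[(\xi_zc)(a_1,\ldots,a_r)=\sum_{i=0}^{r}(-1)^ic(a_1,\ldots,a_i,z,a_{i+1},\ldots,a_r).\]
In $\xi_z^2$ the terms cancel in pairs. In $\partial\xi_z+\xi_z\partial$ they cancel because $z$ is central, except for the term $z\cdot c$, which is zero. Hence
\begin{equation}\label{xi}
\xi_z^2=0,\qquad \partial\xi_z+\xi_z\partial=0.
\end{equation}

Let $S=S(\zz^*)=S(\uu^*)^{(1)}$, with generators in cohomological degree $2$. Suppose $D$ is a bounded below complex with operators $\xi_z$ of degree $-1$, linear in $z$ and satisfying (\ref{xi}). We write $S\ltimes D$ for the DG $S$--module $S\ot D$ with differential $1\ot\partial+\sum_a y_a\ot\xi_{z_a}$, where $\{z_a\}$ and $\{y_a\}$ are dual bases of $\zz$ and $\zz^*$. The filtration by polynomial degree in $S$ is finite in each cohomological degree. So $S\ltimes-$ preserves quasi--isomorphisms which commute with the $\xi_z$. We put
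\[Y:=S\ltimes C.\]
The map $z\mapsto\xi_z$ is $P$--equivariant, hence $Y$ is a complex of $P$--modules. Its terms are injective over $P_1$.

\begin{lem}\mbox{}
\begin{enumerate}
\item The cohomology of $Y$ is $Q_0$, placed in degree $0$.
\item The complex $Y^{P_1}$ is joined to $S[-\ell]$ by a chain of $S$--linear $P$--equivariant quasi--isomorphisms.
\end{enumerate}
\end{lem}
\proof
We have $H^0(Y)=Q^{\uu}=Q_0$. To show that the other groups vanish we may forget the action of $P$. Choose a graded linear retraction $\pi:Q\ra Q_0$. The $\en$--linear map
\[Q\ra\Hom_{S(\zz)}(\en,Q_0),\qquad q\mapsto(a\mapsto\pi(aq)),\]
is injective on the socle $Q^{\uu}$, and is therefore bijective by dimensions. By Shapiro's lemma, restricting cochains to $S(\zz)$ and applying $\pi$ is a quasi--isomorphism from $C$ to the standard complex of $S(\zz)$ with trivial coefficients $Q_0$. Antisymmetrizing, we obtain a quasi--isomorphism $C\ra\Lambda^*(\zz^*)\ot Q_0$, where the target has zero differential. It turns $\xi_z$ into contraction with $z$. Thus $Y$ is quasi--isomorphic to $(S\ltimes\Lambda^*(\zz^*))\ot Q_0$, and the first factor is the Koszul resolution of $\ka$. This proves part 1.

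The group $P_1$ acts trivially on $\zz$, so $Y^{P_1}=S\ltimes C^{P_1}$. Both $C$ and $\Hom(\Lambda^*\uu,Q)$ are bounded below complexes of injective $P_1$--modules. Hence their invariants are quasi--isomorphic, and by Lemma 3.2 the cohomology of $C^{P_1}$ is $\ka$, in degree $\ell$. Let $D\subset C^{P_1}$ consist of the cocycles of degree $\ell$ and all cochains of lower degree. Since $\xi_z$ lowers degrees, $D$ is stable under it. The quasi--isomorphisms
\[C^{P_1}\longleftarrow D\ra\ka[-\ell]\]
commute with the $\xi_z$, which act by zero on $\ka[-\ell]$. Applying $S\ltimes-$ gives part 2.\qed

For a $P$--module $M$, the spaces $(M\ot S(\uu^*))^P$ and $(M^{(1)}\ot S)^P$ coincide. Their elements act by multiplication, sending any equivariant DG $S$--module $J$ to $M^{(1)}\ot J$. We can now state all that we need from this section.

\begin{prop}
There exist a bounded below complex $J$ of injective $P$--modules, with a $P$--equivariant structure of DG $S$--module, and a $P$--invariant cocycle $\iota\in J^0$, with the following properties.
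\begin{enumerate}
\item The map $\ka\ra\ind_P^GJ$ defined by $\iota$ is a quasi--isomorphism.
\item For every finite dimensional $P$--module $M$, the map
\[(M\ot S(\uu^*))^P\ra H^*\big((M^{(1)}\ot J)^P\big),\qquad f\mapsto[f\cdot\iota],\]
is injective.
\end{enumerate}
\end{prop}
\proof
Let ${\cal I}$ be an injective resolution of the trivial $P$--module, and put $J=(Y\ot{\cal I})[\ell]$. Then $(M^{(1)}\ot J)^P$ computes the hypercohomology of $P$ with coefficients in $M^{(1)}\ot Y[\ell]$. As $Y$ consists of injective $P_1$--modules, this is the hypercohomology of $P/P_1\simeq P$ with coefficients in $M^{(1)}\ot Y^{P_1}[\ell]$. Lemma 3.3.2 therefore gives
\begin{equation}\label{main}
H^m\big((M^{(1)}\ot J)^P\big)\simeq\bigoplus_{i+2j=m}H^i(P,M\ot S^j(\uu^*)).
\end{equation}
Choose $\iota$ to represent the class which corresponds to $1$ for $M=\ka$. The isomorphism (\ref{main}) is induced by $S$--linear maps, so it sends $[f\cdot\iota]$ to $f\in H^0(P,M\ot S(\uu^*))$. This proves part 2.

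Now take $M=\ka$. For $j>0$ the $h$--degrees of $\ka[U]^{\ot i}\ot S^j(\uu^*)$ are negative, hence so are those of $H^i(U,S^j(\uu^*))$. Since $h$ is central in $L$, we get $H^*(P,S^j(\uu^*))=0$. Together with Fact 3.1.3, this shows that $H^*(J^P)$ is spanned by $[\iota]$.

By Lemma 3.3.1 and parts 1 and 3 of Fact 3.1,
\[H^i(\ind_P^GJ)=R^{i+\ell}\ind_P^GQ_0=R^{i+\ell}\ind_B^G\lambda .\]
These finite dimensional modules have only trivial composition factors, by Fact 3.1.4. Since $H^{>0}(G,\ka)=0$, they are trivial modules without higher cohomology. The complex $\ind_P^GJ$ consists of injective $G$--modules, so the hypercohomology spectral sequence shows that
\[J^P=(\ind_P^GJ)^G\ra\ind_P^GJ\]
is a quasi--isomorphism. This proves part 1.\qed

\section{Formality}
Let $X$ be a projective resolution of the bifunctor $\Gamma^d(I^{(1)}\ot I^*)$. Following [C3], we let $\Gamma^d\ve_X$ be the DG category with the objects of $\ve$ and with Hom--complexes
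\[\Hom_{\Gamma^d\ve_X}(V,V')=\Hom_{\pe_{pd}}(X(-,V'),X(-,V)).\]

\begin{theo}
There is a finite projective resolution $X$ of $\Gamma^d(I^{(1)}\ot I^*)$ on which the action of $\Gamma^d\ve$ extends to a DG action of $\ha=\Gamma^d\ve_A$, in such a way that the resulting DG functor $\phi:\Gamma^d\ve_A\ra\Gamma^d\ve_X$ is a quasi--isomorphism on all Hom--complexes.
\end{theo}
\proof
Take $n\geq d$ in Section 3, and put $M_V=\Gamma^{d,V}(E)$.

\smallskip\noindent{\em The action.}
Let $\tau\in\End(E)\ot\uu^*$ correspond to the inclusion $\uu\subset\End(E)$. It is $P$--invariant, and $\tau^p=0$ in $\End(E)\ot S(\uu^*)$. We let $\varphi\ot x^i\in\Hom(V,V')\ot A$ act by the $S(\uu^*)$--linear map
\[\Hom(V',E)\ot S(\uu^*)\ra\Hom(V,E)\ot S(\uu^*),\qquad g\mapsto\tau^ig\varphi .\]
Taking $d$th tensor powers over $S(\uu^*)$ and then $\Sigma_d$--invariants, we obtain maps
\[\ha(V,V')\ra\big(\Hom(M_{V'},M_V)\ot S(\uu^*)\big)^P,\qquad f\mapsto\hat f.\]
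They preserve degrees and satisfy $\widehat{f'f}=\hat f\hat{f'}$. In degree $0$ they give the usual action of $\Gamma^d\ve$.

These maps are injective. Indeed, specialize $\tau$ to the element of $\uu$ which has identity blocks just below the diagonal and zeros elsewhere. Then $E$ becomes the $A$--module $\ka^n\ot A$, the space $M_V$ becomes $\ha(V,\ka^n)$, and $\hat f$ becomes precomposition with $f$. If this is zero, then $f=0$ by Fact 2.1.1.

Since $J$ is a DG $S$--module, $\hat f$ defines a $P$--equivariant chain map $M_{V'}^{(1)}\ot J\ra M_V^{(1)}\ot J$ of the same degree as $f$. Hence
\[\widetilde X(W,V):=\Hom_P\big(\Gamma^{pd,W}(E),\,M_V^{(1)}\ot J\big)\]
is a DG bimodule, covariant in $W\in\Gamma^{pd}\ve$ and contravariant in $V\in\ha$.

\smallskip\noindent{\em The bimodule is a resolution.}
For $F\in\pe_{pd}$ we have
\begin{equation}\label{adj}
\Hom(F,\widetilde X(-,V))=\Hom_P(F(E),M_V^{(1)}\ot J)=\Hom_G(F(E),M_V^{(1)}\ot\ind_P^GJ).
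\end{equation}
The first equality holds because both sides are left exact in $F$ and agree on representable functors. The second is Frobenius reciprocity with the tensor identity. The middle complex is termwise exact in $F$, so (\ref{adj}) computes $\RHom(F,\widetilde X(-,V))$.

The value of $(\Gamma^{d,V})^{(1)}$ on $E$ is $M_V^{(1)}$. Thus $m\mapsto m\ot\iota$ defines a chain map
\[\eta_V:(\Gamma^{d,V})^{(1)}\ra\widetilde X(-,V),\]
natural in $V\in\Gamma^d\ve$. By Proposition 3.4.1 and Fact 2.1.3, the cohomology of (\ref{adj}) is
\[\Ext^*_G(F(E),M_V^{(1)})=\Ext^*_{\pe_{pd}}(F,(\Gamma^{d,V})^{(1)}).\]
Taking $F=\Gamma^{pd,W}$, we see that $\eta_V$ is a quasi--isomorphism.

\smallskip\noindent{\em The action gives all Ext--groups.}
Precomposition with $\eta_{V'}$ identifies the map
\begin{equation}\label{act}
\ha(V,V')\ra H^*\RHom(\widetilde X(-,V'),\widetilde X(-,V))
\end{equation}
with the map $f\mapsto[\hat f\cdot\iota]\in H^*\Hom_P(M_{V'}^{(1)},M_V^{(1)}\ot J)$. This is injective by Proposition 3.4.2, applied to $M=\Hom(M_{V'},M_V)$. The target of (\ref{act}) is $\Ext^*_{\pe_{pd}}((\Gamma^{d,V'})^{(1)},(\Gamma^{d,V})^{(1)})$. By Fact 2.1.4 its dimension is
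\[\dim\Gamma^{d,V}(V'\ot A)=\dim\ha(V,V').\]
So (\ref{act}) is bijective.

\smallskip\noindent{\em A finite model.}
Let $X'={\bf p}\widetilde X$ be the bimodule resolution given by Lemma 2.2. As $\ha$ is projective over $\Gamma^d\ve$ on both sides, $X'$ is an f+ complex of projective bifunctors. Its cohomology is $\Gamma^d(I^{(1)}\ot I^*)$, in degree $0$. Since it is exact in positive degrees, the image of $X'^0\ra X'^1$ is a syzygy of arbitrarily high order. By Fact 2.1.2 this image is projective. Therefore the cocycles in $X'^0$ have a complementary sub--bifunctor $K$.

The subcomplex $K\oplus X'^{>0}$ is acyclic. It is stable under $\ha$, because morphisms of positive degree send it into $X'^{>0}$. The quotient $X$ is a finite projective resolution of $\Gamma^d(I^{(1)}\ot I^*)$, and is quasi--isomorphic to $\widetilde X$ as a bimodule. The map induced by $\phi$ on cohomology is then (\ref{act}).\qed

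Any other projective resolution is homotopy equivalent to $X$ as a complex of bifunctors. Its DG category is therefore quasi--equivalent to $\Gamma^d\ve_X$, and is formal as well.

\section{The affine Kan extension}
With $X$ as in Theorem 4.1, we define
\[{\bf C}^{af}:{\cal DP}_d^{af}\ra{\cal DP}_{pd},\qquad {\bf C}^{af}(M)=X\ot_{\ha}{\bf p}M,\]
\[{\bf K}^{af}:{\cal DP}_{pd}\ra{\cal DP}_d^{af},\qquad {\bf K}^{af}(F)(V)=\Hom_{\pe_{pd}}(X(-,V),F).\]
Both functors preserve the condition f+, because $X$ is finite and ${\bf p}M$ is f+. In the notation of [C3] we have ${\bf K}^{af}={\bf R}\phi^*\circ{\bf R}H_X$. So, by part 2 below and the uniqueness of adjoints, these are the functors which [C3] associates with $X$ and $\phi$.

\begin{theo}[Cha\l upnik]
The functors ${\bf C}^{af}$ and ${\bf K}^{af}$ have the following properties.
\begin{enumerate}
\item ${\bf C}^{af}\circ z^*\simeq{\bf C}$ and $t^*\circ{\bf K}^{af}\simeq{\bf K}^r$.
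\item ${\bf C}^{af}$ is left adjoint to ${\bf K}^{af}$.
\item The unit $Id_{{\cal DP}_d^{af}}\ra{\bf K}^{af}\circ{\bf C}^{af}$ is an isomorphism.
\end{enumerate}
\end{theo}
\proof
Over $\Gamma^d\ve$ the bimodule $X$ is a projective resolution of $\Gamma^d(I^{(1)}\ot I^*)$. Hence $t^*{\bf K}^{af}={\bf K}^r$ by the definition of ${\bf K}^r$. Since $z^*$ is the exact functor $\ha\ot_{\Gamma^d\ve}-$, we also have, naturally in $F$ and $W$,
\[{\bf C}^{af}(z^*F)(W)\simeq X(W,-)\ot^{\bf L}_{\Gamma^d\ve}F\simeq\Gamma^d\Hom(-,W^{(1)})\ot^{\bf L}_{\Gamma^d\ve}F\simeq F(W^{(1)}).\]
This proves part 1. Part 2 is the derived tensor--Hom adjunction [K, Sect.~6], restricted to full subcategories.

Each $X(-,V)$ is a finite complex of finitely generated projectives. Therefore
\[{\bf K}^{af}{\bf C}^{af}(M)(V)=\Hom_{\pe_{pd}}(X(-,V),X)\ot_{\ha}{\bf p}M=\Hom_{\Gamma^d\ve_X}(-,V)\ot_{\ha}{\bf p}M,\]
and the unit is the map $\phi\ot1$ defined on $\ha(-,V)\ot_{\ha}{\bf p}M={\bf p}M(V)$. Tensoring with ${\bf p}M$ preserves quasi--isomorphisms, so part 3 follows from Theorem 4.1.\qed

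As observed in [C3, Cor.~5.2], the Collapsing Conjecture follows. For a graded space $Z$ put $F_Z(V)=F(V\ot Z)$. Let $A^{(j)}$ be $A$ with degrees multiplied by $p^j$.

\begin{cor}
For $F,F'\in\pe_d$ and $i\geq1$ there is a natural isomorphism
\[\Ext^*_{\pe_{p^id}}(F^{(i)},F'^{(i)})\simeq\Ext^*_{\pe_d}(F,F'_{A\ot A^{(1)}\ot\cdots\ot A^{(i-1)}}),\]
where the right side is graded by total degree.
\end{cor}
\proof
Theorem 5.1 gives ${\bf K}^r{\bf C}(F')\simeq t^*z^*(F')=F'_A$, which is the case $i=1$. The general case follows by induction, since $(F'^{(j)})_A=(F'_{A^{(j)}})^{(j)}$.\qed

\section{Concluding remarks}
The number of blocks of $P$ is dictated by two opposite requirements. We need at most $p$ blocks to have $\tau^p=0$, which is what makes the relation $x^p=0$ hold for cochains. On the other hand, the Steinberg weight of Lemma 3.2 puts the entries of each block of $\sigma$ into a single residue class, and all $p$ classes must occur. So the truncation in $A=\ka[x]/x^p$ appears here as the number of residues modulo $p$.

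Proposition 3.4 also yields classes with the defining properties of the universal classes of [T1], for the groups $GL_{pn}$. Put $\mathfrak g=\End(E)$. The invariant $\tau^{\ot m}\in\Gamma^m(\mathfrak g)\ot S^m(\uu^*)$ defines
\[c[m]=[\tau^{\ot m}\cdot\iota]\in H^{2m}\big((\Gamma^m(\mathfrak g)^{(1)}\ot J)^P\big)=H^{2m}(G,\Gamma^m(\mathfrak g)^{(1)}).\]
The class $c[1]$ is nonzero by Proposition 3.4.2. It is represented by the chain map $\ind_P^GJ\ra\mathfrak g^{(1)}\ot\ind_P^GJ[2]$ which $\tau$ induces. Iterating this map shows that the image of $c[m]$ in $H^{2m}(G,(\mathfrak g^{(1)})^{\ot m})$ is the $m$th cup power of $c[1]$.

\begin{thebibliography}{BNPP}
\bibitem[AR]{AR} P.~Achar, S.~Riche, {\em Reductive groups, the loop Grassmannian, and the Springer resolution}, Invent. Math. 214 (2018), 289--436.
\bibitem[ABG]{ABG} S.~Arkhipov, R.~Bezrukavnikov, V.~Ginzburg, {\em Quantum groups, the loop Grassmannian, and the Springer resolution}, J. Amer. Math. Soc. 17 (2004), 595--678.
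\bibitem[AB]{AB} L.~Avramov, R.-O.~Buchweitz, {\em Homological algebra modulo a regular sequence with special attention to codimension two}, J. Algebra 230 (2000), 24--67.
\bibitem[BNPP]{BNPP} C.~Bendel, D.~Nakano, B.~Parshall, C.~Pillen, {\em Cohomology for quantum groups via the geometry of the nullcone}, Mem. Amer. Math. Soc. 229 (2014).
\bibitem[CE]{CE} H.~Cartan, S.~Eilenberg, {\em Homological Algebra}, Princeton University Press, 1956.
\bibitem[C1]{C1} M.~Cha\l upnik, {\em Extensions of strict polynomial functors}, Ann. Sci. \'Ec. Norm. Sup\'er. 38 (2005), 773--792.
\bibitem[C2]{C2} M.~Cha\l upnik, {\em Derived Kan extension for strict polynomial functors}, Int. Math. Res. Not. (2015); arXiv:1106.3362.
\bibitem[C3]{C3} M.~Cha\l upnik, {\em Affine strict polynomial functors and formality}, Adv. Math. 320 (2017), 652--673; arXiv:1411.3404.
\bibitem[FS]{FS} E.~Friedlander, A.~Suslin, {\em Cohomology of finite group schemes over a field}, Invent. Math. 127 (1997), 209--270.
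\bibitem[G]{G} T.~Gulliksen, {\em A change of ring theorem with applications to Poincar\'e series and intersection multiplicity}, Math. Scand. 34 (1974), 167--183.
\bibitem[J]{J} J.~C.~Jantzen, {\em Representations of Algebraic Groups}, 2nd ed., Amer. Math. Soc., 2003.
\bibitem[K]{K} B.~Keller, {\em Deriving DG categories}, Ann. Sci. \'Ec. Norm. Sup\'er. 27 (1994), 63--102.
\bibitem[Pe]{Pe} A.~Petrov, {\em Decomposition of de Rham complex for quasi-F-split varieties}, arXiv:2502.13356.
\bibitem[To]{To} B.~Totaro, {\em Projective resolutions of representations of $GL(n)$}, J. Reine Angew. Math. 482 (1997), 1--13.
\bibitem[T1]{T1} A.~Touz\'e, {\em Universal classes for algebraic groups}, Duke Math. J. 151 (2010), 219--249.
\bibitem[T2]{T2} A.~Touz\'e, {\em Troesch complexes and extensions of strict polynomial functors}, Ann. Sci. \'Ec. Norm. Sup\'er. 45 (2012), 53--99.
\end{thebibliography}
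\end{document}
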